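\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{remarks}{Remarks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bdisc}{\mathcal{B}_{\D}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of a theorem on arc tracts in the MacLane class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barth, Rippon and Sixsmith proved that a function in the MacLane class $\A$ whose critical values are bounded has no arc tracts, provided that its finite asymptotic values are bounded or that infinity is monotonically accessible at a dense set of boundary points. We give a short proof which covers both cases at once and needs none of MacLane's theory of the class $\A$. We also show, without quasiconformal folding, that the Eremenko-Lyubich class for the disc is not contained in $\A$.
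\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a non-constant holomorphic function in the unit disc $\D$. A \emph{boundary path} is a path $\sigma:[0,1)\to\D$ with $|\sigma(t)|\to1$ as $t\to1$. If $f$ tends to $a\in\widehat{\C}$ along such a path, then $a$ is an \emph{asymptotic value} and $\sigma$ is an \emph{asymptotic curve over} $a$. If also $\sigma(t)\to\zeta$, then we speak of an asymptotic value \emph{at} $\zeta$. The function $f$ belongs to the \emph{MacLane class} $\A$, introduced in \cite{Mac63}, if the points at which it has an asymptotic value are dense in $\partial\D$. We write $CV(f)$ for the set of critical values of $f$ and $AV(f)$ for the set of its finite asymptotic values.

A \emph{tract over} $a$ is a choice, for each $\epsilon>0$, of a component $D(\epsilon)$ of the preimage of the chordal disc of radius $\epsilon$ about $a$, such that these components shrink as $\epsilon$ decreases and have empty intersection. Its \emph{end} $\bigcap_{\epsilon>0}\overline{D(\epsilon)}$ is a compact connected subset of $\partial\D$. The tract is an \emph{arc tract} if its end has more than one point.

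The following question is due to MacLane \cite[p.~281]{Mac70}; it is Problem~5.46 in \cite{HL}.
\begin{question}\label{q}
Is there a locally univalent function in $\A$ with an arc tract?
\end{question}

As far as we know, this is still open. Our subject is a partial answer due to Barth, Rippon and Sixsmith \cite[Theorem~1]{BRS}. In their terminology, infinity is \emph{monotonically accessible} at $\zeta$ if there is an asymptotic curve $\sigma$ over infinity, ending at $\zeta$, whose image $f(\sigma)$ has exactly one point of modulus $r$ for every large $r$.

\begin{theorem}\label{main}
Let $f\in\A$, with $CV(f)$ bounded. Assume that at least one of the following holds:
\begin{enumerate}[(a)]
\item $AV(f)$ is bounded;
\item the points at which infinity is monotonically accessible are dense in $\partial\D$.
\end{enumerate}
Then $f$ has no arc tracts.
\end{theorem}

This extends earlier results, collected in \cite[Theorem~A]{BRS}, in which $f$ is locally univalent and the image curves in (b) are radial lines.

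The two parts have separate proofs in \cite{BRS}. Part (a) rests on the classification of coverings of a punctured disc, and on MacLane's theorem that the domains $D(\epsilon)$ of an arc tract are infinitely connected. Part (b) uses MacLane's theorem on the values taken near the end of an arc tract, a continuation lemma for closed level curves (again based on the classification of coverings), and a case analysis of the ways in which level curves can meet two asymptotic curves.

We give one argument for both parts. An arc tract forces the set $\{|f|<M\}$ to have a relatively compact component. We push the boundary of this component outwards along the flow that multiplies $f$ by $e^t$. The first trajectory to leave the disc is an asymptotic curve over a finite value of modulus greater than $M$. Under (a) there is no such value, and under (b) the trajectory is trapped in a region where there is no such curve. Besides elementary plane topology, we use only the maximum principle, the reflection principle and the basic properties of the flow of a vector field.

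The other result highlighted in \cite{BRS} concerns the \emph{Eremenko-Lyubich class} $\Bdisc$, which consists of those $f$ for which $CV(f)\cup AV(f)$ is bounded. It is shown in \cite[Theorems~4 and~7]{BRS}, by adapting Bishop's quasiconformal folding \cite{Bis}, that $\Bdisc\not\subset\A$. This too has a short proof.

\begin{theorem}\label{example}
There is an unbounded function $f\in\Bdisc$ which is bounded on a spiral accumulating on all of $\partial\D$, and which has no asymptotic value at any point of $\partial\D$. In particular, $f\notin\A$.
\end{theorem}

\begin{remarks}\normalfont
\mbox{ }
\begin{enumerate}
\item Two ideas in our proof of Theorem~\ref{main} come from \cite[Section~3]{BRS}: enlarging a closed level curve until it is obstructed, and forming a crosscut from two monotonic asymptotic curves. Lemma~\ref{island} below is essentially a special case of results of MacLane \cite[Theorems~4 and~7]{Mac63}, which we prove directly. The flow that we use is the classical Newton flow, run backwards. The simplification comes from the form of Lemma~\ref{escape}, which produces an asymptotic curve together with a domain that confines it.
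\item The function in Theorem~\ref{example} is a transplant to the disc of the classical entire function that is bounded outside a half-strip \cite[Part~III, Problem~158]{PS}. Such Cauchy integral constructions were used for the Eremenko-Lyubich class in the plane in \cite{RRRS} and \cite{Rem}. Folding gives more than we obtain, namely the general model theorem of \cite{BRS} and an example of Bishop, also recorded there, with only two singular values.
\end{enumerate}
\end{remarks}

\subsection*{Structure}
Theorem~\ref{main} is proved in Section~\ref{S1}. Section~\ref{S2}, which is not needed for Theorem~\ref{main}, contains the proof of Theorem~\ref{example}.

\subsection*{Notation}
For $0<r\le\infty$ we put $B_r=\{w\in\C:|w|<r\}$ and
\[
E(r)=\{z\in\D:|f(z)|<r\}.
\]
A \emph{sector} is a set $S=\{re^{i\theta}:0<r<1,\ \alpha<\theta<\beta\}$, where $0<\beta-\alpha<\pi$. Its \emph{circular side} is $\{e^{i\theta}:\alpha<\theta<\beta\}$.

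\section{Proof of Theorem~\ref{main}}\label{S1}
By \emph{Koebe arcs across} a sector $S$ we mean a sequence of simple arcs $\gamma_n\subset\overline S\cap\D$, each joining the two straight sides of $S$, such that $r_n=\min_{\gamma_n}|z|\to1$. Put $r_n'=\max_{\gamma_n}|z|$. Since $\gamma_n$ separates the vertex of $S$ from its circular side,
\begin{equation}\label{cross}
\text{a connected set in $S$ that meets both $\{|z|<r_n\}$ and $\{|z|>r_n'\}$ meets $\gamma_n$.}
\end{equation}
In particular, a boundary path in $S$ meets $\gamma_n$ for all large $n$.

If $f$ has an arc tract over $a$, then $f\to a$ uniformly on Koebe arcs across some sector. Indeed, fix two points of the end, and take simple arcs in $D(1/n)$ whose endpoints tend to these two points. These arcs tend uniformly to $\partial\D$, and infinitely many of them run along the same one of the two arcs of $\partial\D$ between the points. So it is enough to pass to a subsequence and to subarcs.

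We need two lemmas. The first finds a relatively compact component of $E(M)$.

\begin{lemma}\label{island}
Let $f$ be non-constant and holomorphic in $\D$, and let $f\to a$ uniformly on Koebe arcs $\gamma_n$ across a sector $S$. Let $\Gamma\subset S$ be a crosscut of $\D$ joining two distinct points of the circular side of $S$, and let $G\subset S$ be the domain that it cuts off. Assume that $f$ has a limit in $\widehat{\C}$ at each end of $\Gamma$. Then $a=\infty$ and, for every $M>0$, some component of $E(M)$ is compactly contained in $G$.
\end{lemma}

The second turns such a component into an asymptotic curve.

\begin{lemma}\label{escape}
Let $f$ be holomorphic in $\D$, with $CV(f)\subset B_M$. Let $V$ be a component of $E(M)$ that is compactly contained in $\D$, and assume that $V\neq E(M)$. Then there are $R\in(M,\infty)$ and a component $W$ of $E(R)$ such that $W\cap E(M)=V$ and $W$ contains an asymptotic curve over a value of modulus $R$.
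\end{lemma}

We deduce the theorem first, and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $f$ has an arc tract over $a$, and take $S$ and $\gamma_n$ as above. Choose asymptotic curves $\Gamma_1,\Gamma_2\subset S$ ending at distinct points of the circular side of $S$; in case (b), choose them to be curves along which infinity is monotonically accessible. Join their initial points by a segment. The resulting path contains a simple arc with the same endpoints, which gives a crosscut $\Gamma$ and a domain $G$ as in Lemma~\ref{island}.

In case (b), near each end of $\Gamma$ we have $f'\ne0$, since $f\to\infty$ and $CV(f)$ is bounded, and distinct values of $f$ on $\Gamma$ have distinct moduli. So $|f|$ is locally injective along $\Gamma$ near each end, and hence increases strictly to infinity there. Thus $\Gamma\cap E(r)$ is connected for all large $r$.

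Now take $M$ so large that $CV(f)\subset B_M$, that $\Gamma$ meets $E(M)$, and that
\begin{itemize}
\item in case (a), $AV(f)\subset B_M$;
\item in case (b), $\Gamma\cap E(r)$ is connected for all $r\geq M$.
\end{itemize}
By Lemma~\ref{island}, $a=\infty$ and $E(M)$ has a component $V$ compactly contained in $G$. As $V$ misses $\Gamma$, we have $V\ne E(M)$. So Lemma~\ref{escape} gives $R>M$, a component $W$ of $E(R)$, and an asymptotic curve $\sigma\subset W$ over a value of modulus $R$. In case (a) this is already a contradiction.

In case (b), the connected set $\Gamma\cap E(R)$ contains a point of $E(M)\setminus V$, and so lies in a component of $E(R)$ other than $W$. Hence $W$ misses $\Gamma$, and so $\sigma\subset W\subset G\subset S$. By \eqref{cross}, $\sigma$ meets $\gamma_n$ for all large $n$. This is impossible, because $|f|<R$ on $\sigma$ whereas $f\to\infty$ on the arcs $\gamma_n$.
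\end{proof}

\begin{proof}[Proof of Lemma~\ref{island}]
By \eqref{cross}, the limit of $f$ at each end of $\Gamma$ is $a$. Put $g=f-a$ if $a$ is finite, and $g=1/f$ if $a=\infty$. The set $X=\Gamma\cup\bigcup_n\gamma_n$ is closed in $\D$, and $g(z)\to0$ as $|z|\to1$ in $X$.

For $z\in G\setminus X$, let $H_z$ be the component of $G\setminus X$ containing $z$. By \eqref{cross}, $H_z$ lies in $\{|w|\le r_n'\}$ if $|z|<r_n$, and in $\{|w|\geq r_n\}$ if $|z|>r_n'$. So $H_z$ is compactly contained in $\D$, its boundary lies in $X$, and it tends uniformly to $\partial\D$ as $|z|\to1$. Therefore
\begin{equation}\label{cell}
\max_{\partial H_z}|g|\to0\quad\text{as }|z|\to1,\ z\in G\setminus X.
\end{equation}

If $g$ had only finitely many poles in $G$, then \eqref{cell} and the maximum principle would give $g(z)\to0$ as $|z|\to1$ in $G$. Reflection in the arc $\partial G\cap\partial\D$ would then give $g\equiv0$, which is false. So $g$ has infinitely many poles in $G$. This means that $a=\infty$ and that $f$ has zeros in $G$ arbitrarily close to $\partial\D$. If such a zero $z$ is close enough to $\partial\D$, then $z\notin X$ and, by \eqref{cell}, $|f|>M$ on $\partial H_z$. The component of $E(M)$ containing $z$ is then compactly contained in $H_z\subset G$.
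\end{proof}

\begin{proof}[Proof of Lemma~\ref{escape}]
Let $\Phi_t$ be the flow of the equation $\dot z=f(z)/f'(z)$ in $\Omega=\{z\in\D:f'(z)\neq0\}$, so that
\[
f(\Phi_t(z))=e^tf(z).
\]
Like any smooth flow, it is defined and continuous on an open subset of $\R\times\Omega$, and a trajectory with finite lifetime eventually leaves every compact subset of $\Omega$. In particular, the forward lifetime of a point is lower semicontinuous. On the compact set $\partial V$, where $|f|=M$ and so $f'\neq0$, it therefore attains a minimum $T\in(0,\infty]$, at $p_0$ say. Put
\[
R=Me^T\quad\text{and}\quad W=V\cup\{\Phi_t(p):p\in\partial V,\ 0\le t<T\}.
\]
Then $W$ is a connected subset of $E(R)$, and $W\cap E(M)=V$. It is closed in $E(R)$, because $W\cap\{|f|\le Me^t\}$ is compact for each $t\in[0,T)$.

It is also open. For let $p\in\partial V$ and $0\le t<T$. Since $f$ is conformal at $p$, near $p$ the sets $E(M)$ and $\{|f|=M\}$ coincide with $V$ and $\partial V$ respectively. Let $z$ be close to $\Phi_t(p)$, and write $|f(z)|=Me^s$, so that $s$ is close to $t$. If $s<0$, then $t=0$ and $z\in V$. If $s\ge0$, then $q=\Phi_{-s}(z)$ is close to $p$ and $|f(q)|=M$, so $q\in\partial V$ and $z=\Phi_s(q)\in W$.

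Thus $W$ is a component of $E(R)$. As $W\ne\D=E(\infty)$, both $R$ and $T$ are finite. So the trajectory $\Phi_t(p_0)$, $0\le t<T$, which lies in $W$, eventually leaves every compact subset of $\Omega$. It stays in $\{|f|\geq M\}$, which is a subset of $\Omega$ closed in $\D$, so it is a boundary path. Along it $f$ tends to $e^Tf(p_0)$, which has modulus $R$.
\end{proof}

\section{Proof of Theorem~\ref{example}}\label{S2}
We wind a half-strip around the disc, carry the function $\exp(e^t)$ along with it, and make a bounded correction.

Write $t=x+iy$, and let $\phi(t)=\exp(i\log t)$ on $\Sigma=\{x>0,\ 1<y<12\}$. Then
\[
|\phi(t)|=e^{-\arg t},\qquad \arg\phi(t)=\log|t|,\qquad 1/|\phi'(t)|\le e^{\pi/2}|t|.
\]
So $\phi$ maps $\Sigma$ into $\D$, and $|\phi(t)|\to1$ as $t\to\infty$. It is injective, because $\phi(t)=\phi(t')$ forces $t'=e^{2\pi k}t$ for an integer $k$, and $e^{2\pi}>12$. Inside $\Sigma$ consider the half-strips
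\[
P=\{x\geq2,\ |y-2\pi|\le\pi\}\quad\text{and}\quad Q=\{x\geq1,\ |y-2\pi|\le\pi+1\}.
\]
Choose a smooth function $\chi:\C\to[0,1]$, with bounded gradient, which equals $1$ on $P$ and $0$ outside $Q$. Define
\[
F(\phi(t))=\chi(t)\exp(e^t),\quad\text{for }t\in\Sigma,
\]
and put $F=0$ elsewhere in $\D$. Since $\phi(Q)$ is closed in $\D$, the function $F$ is smooth.

At points of $Q\setminus P$ with $x\ge2$ we have $\cos y<-1/2$, so $|\exp(e^t)|\le\exp(-e^x/2)$. It follows that
\[
|(\bar\partial F)(\phi(t))|=|\bar\partial\chi(t)|\,|\exp(e^t)|/|\phi'(t)|
\]
is bounded. Hence the Cauchy transform
\[
u(z)=\frac1\pi\int_\D\frac{\bar\partial F(w)}{z-w}\,dA(w)
\]
is continuous and bounded, say $|u|\le C$, and satisfies $\bar\partial u=\bar\partial F$ in $\D$ in the sense of distributions. By Weyl's lemma, $f=F-u$ is holomorphic in $\D$.

The function $f$ tends to infinity along the spiral $\phi(x+2\pi i)$, $x\geq2$, and is bounded on the spiral $\phi(x+\pi i)$, $x\geq2$. Each spiral contains Koebe arcs across every sector. By \eqref{cross}, a path that ends at a point of $\partial\D$ meets both spirals arbitrarily close to that point, so $f$ has no limit along it.

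It remains to check that $f\in\Bdisc$. For $\re s>8$, put $\psi(s)=\phi(\log s+2\pi i)$. Here $\log s+2\pi i\in P$, so
\[
f(\psi(s))=e^s+b(s),\quad\text{where $b$ is holomorphic and }|b|\le C.
\]
If $|f(z)|>e^9+C$, then $|F(z)|>e^9$, and so $z=\psi(s)$ with $\re s>9$. For such $s$, Cauchy's estimate gives $|b'(s)|\le C$. If $z$ is also a critical point of $f$, then $|e^s|=|b'(s)|\le C$ and $|f(z)|\le2C$. Thus $CV(f)$ is bounded.

Finally, suppose that $w\in AV(f)$ and $|w|>e^9+C$. A tail of an asymptotic curve over $w$ is then the image under $\psi$ of a path in $\{\re s>9\}$ on which $|e^s-w|\le C+1<|w|$. On this path $e^s$ stays in a closed disc that omits $0$, so $s$ is bounded. The tail therefore lies in a compact subset of $\D$, which is a contradiction. Thus $AV(f)$ is bounded too. \qed

\end{document}
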